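# A converse to the enriched Yoneda lemma in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which invertible modules over a monoidal ∞-category $\mathcal M$ are categories of enriched presheaves. Our bases include modules over any $E_\infty$-algebra over $\mathbb F_p$, for every prime $p$, with no connectivity or finiteness assumption. We prove that an invertible module is a presheaf category if and only if it has a non-nilpotent compact morphism at each point. Consequently, every $GL_1$-gerbe given by a cocycle on a descendable cover comes from an Azumaya algebra. Moreover, Toën's question on invertible categories has a positive answer whenever the residue fields of $\mathcal M$ have noetherian unit. The main tool is a tensor nilpotence theorem with exponent two.

## 1. Introduction

### 1.1. Overview

The Yoneda lemma of Hinich [Hi] embeds an $\mathcal M$-enriched category $\mathcal A$ into a left $\mathcal M$-module $P_{\mathcal M}(\mathcal A)$. The converse problem is to recognize the modules of this form.

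Let $\mathcal M=\operatorname{Ind}(\mathcal K)$, where $\mathcal K$ is stable and symmetric monoidal and all its objects are dualizable. The presheaf categories are then exactly the compactly generated modules. A question going back to Toën [To] asks whether every *invertible* module over $\operatorname{Mod}_R$ is among them; see [St], [Ra]. In other words, does the Brauer group defined by categories agree with the one defined by Azumaya algebras?

We work over $k=\mathbb F_p$ and assume that $\mathcal K$ has moderate growth, see 2.1.1. This holds for the perfect modules over any $E_\infty$-$k$-algebra.

Let $\mathcal P$ be a prime thick ideal of $\mathcal K$. A morphism $x\to y$ in an $\mathcal M$-module is called *nilpotent at $\mathcal P$* if it factors through $\eta\otimes x$, for some $\eta:\mathbf 1\to c$ in $\mathcal K$ which is tensor nilpotent in $\mathcal K/\mathcal P$.

**1.1.1. Theorem.** *For an invertible $\mathcal M$-module $\mathcal C$ the following are equivalent.*

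1. *$\mathcal C\simeq P_{\mathcal M}(A)$ for an enriched category $A$ with one object. That is, $\mathcal C$ is the category of modules over an Azumaya algebra.*
2. *For every prime $\mathcal P$, some compact morphism of $\mathcal C$ is not nilpotent at $\mathcal P$.*

Condition (2) is usually easy to verify. Here are two consequences.

**1.1.2. Corollary.** *Let $B$ be a descendable commutative algebra in $\mathcal M$. The invertible module glued from any cocycle in $\operatorname{Tot}\,\mathrm B^2GL_1(B^{\otimes\bullet+1})$ is the category of modules over an Azumaya algebra.*

Call a prime $\mathcal P$ *tame* if, for some $n$, a nonzero homological functor on $\mathcal K$ kills every composition of $n$ morphisms nilpotent at $\mathcal P$. This holds if a homological residue field [BKS] over $\mathcal P$ has noetherian unit, since the nilpotent ideals of the unit then have a nilpotent sum. It also holds if $\mathcal P$ is the kernel of a monoidal homological functor to graded vector spaces, or to any tensor category with simple unit.

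**1.1.3. Corollary.** *If all primes of $\mathcal K$ are tame, every invertible $\mathcal M$-module is the category of modules over an Azumaya algebra.*

On the way we prove the following. The usual tensor nilpotence theorems kill an unspecified power of a morphism vanishing at a point. Here the square suffices.

**1.1.4. Theorem.** *Assume that $0$ is a prime of $\mathcal K$. Let $\eta$ be nilpotent on some nonzero object. Let $\xi\otimes\lambda=0$ for some $\lambda$ which is nilpotent on no nonzero object. Then $\eta\otimes\xi\otimes z=0$ for some $z\ne0$ in $\mathcal K$. In particular, this applies to $\eta=\xi$.*

**1.1.5.** We do not settle Toën's question in full. We do not know whether condition (2) can fail at a prime which is not tame. The method also needs $\mathbb F_p$-linearity, so it says nothing about ring spectra of finite chromatic height.

### 1.2. Earlier work

Toën [To] proved that compact generation is fppf local over simplicial commutative rings, and deduced that gerbes on quasi-compact quasi-separated derived schemes come from Azumaya algebras. Antieau and Gepner [AG] and Lurie [L.SAG] treated connective ring spectra. Hall and Rydh [HR] treated classes of algebraic stacks. These proofs push compact objects forward along finite covers, which a descendable algebra does not provide.

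Stefanich [St] answered Toën's question for truncated connective rings. As far as we know, this is the best result in the literature.

Our auxiliary categories come from the representations behind the higher Verlinde categories of Benson, Etingof and Ostrik [BEO], in the form studied by Coulembier and Flake [CF]. We use no structure theorem for tensor categories.

### 1.3. The proof

If $\varepsilon$ is a compact endomorphism, the cone of $1-\varepsilon$ is a compact object. So we look for a compact endomorphism having $1$ as an eigenvalue.

Section 2 collects consequences of moderate growth, including a form of Cramer's rule. Section 3 shows that a morphism $\mathbf 1\to\Sigma\beta$ vanishing at a point is killed by a nonzero object, provided that the symmetric algebra of $\beta^\vee$ is finite.

In Section 4 we enlarge $\mathcal K$ by a stable module category, from which compact objects can be brought back. It contains a triangle $\mathbf 1\to V\to L$ whose two maps are nilpotent. For a suitable $V$, tensoring with $V$ makes a given symmetric algebra finite.

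In Section 5 Cramer's rule produces a family of generalized inverses of a compact morphism. The triangle turns this family into a family of rank one, and Section 4 turns the latter into a single endomorphism.

## 2. Moderate growth

The word *category* means ∞-category. Equalities of morphisms are understood in the homotopy category, and we write $x\otimes f$ for $\mathrm{id}_x\otimes f$. We pass freely between a morphism $u\to v$ of dualizable objects and its adjoints $\mathbf 1\to u^\vee\otimes v$ and $u\otimes v^\vee\to\mathbf 1$.

### 2.1. Bases

Let $\mathcal K$ be a small, idempotent complete, stable, $k$-linear symmetric monoidal category whose objects are dualizable. For a simple $k\Sigma_n$-module $D$, let $e_D$ be a primitive idempotent with $e_DD\neq0$.

**2.1.1. Definition.** An object $x$ has *moderate growth* if there is a constant $C$ such that $e_Dx^{\otimes n}=0$ whenever $\dim D>C^n$. We call $\mathcal K$ a *base* if all its objects have moderate growth.

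**2.1.2. Lemma.** *The objects of moderate growth form a thick subcategory containing $\mathbf 1$. For each such $x$ there is a nonzero idempotent $e\in k\Sigma_n$, for some $n$, with $ex^{\otimes n}=0$.*

*Proof.* The $n$-th power of an extension of $x$ by $y$ has an equivariant filtration with associated graded $(x\oplus y)^{\otimes n}$. Suppose that $e_D$ is nonzero on the latter. Then $D$ is a composition factor of some $\operatorname{Ind}(D_1\boxtimes D_2)$ with $e_{D_1}x^{\otimes i}\ne0$ and $e_{D_2}y^{\otimes n-i}\neq0$. Thus $\dim D\le(2C)^n$. Shifts and retracts are clear.

For the last claim, the partition $((p-1)j,(p-1)(j-1),\dots,p-1)$ of $n$ is a $p$-core, with hook lengths at most $pj=O(\sqrt n)$. Its Specht module is simple, of dimension at least $n!/(pj)^n$. This eventually exceeds $C^n$. ∎

### 2.2. Points

**2.2.1.** A *pointed base* is a base $\mathcal K$ together with a minimal prime thick ideal $\mathcal P$. Objects outside $\mathcal P$ are called *essential*.

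By [Ba], any multiplicative class of nonzero objects is disjoint from some minimal prime. It follows that each object of $\mathcal P$ is killed by tensoring with an essential object. We say that something holds *locally* if it holds after tensoring with an essential object. Write $\mathcal K_{\mathcal P}$ for the idempotent completion of $\mathcal K/\mathcal P$.

A morphism $f$ of $\mathcal K$ is called

- *negligible* if it is locally zero, or, equivalently, zero in $\mathcal K_{\mathcal P}$;
- *nilpotent* if some tensor power of $f$ is negligible;
- *torsion* if $\lambda\otimes f=0$ for some non-nilpotent $\lambda$.

An *extension* of pointed bases is an exact symmetric monoidal $k$-linear functor $\mathcal K\to\mathcal K'$ for which $\mathcal P$ is the preimage of $\mathcal P'$.

**2.2.2.** We will use the following standard localization. Let $\mathcal A$ be a Grothendieck abelian symmetric monoidal category with finitely generated unit, generated by dualizable objects. Let $\Lambda$ be a class of nonzero maps from dualizable objects to $\mathbf 1$, closed under tensor products.

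Consider the objects $X$ such that every map from a dualizable object to $X$ is killed by tensoring with some $\lambda\in\Lambda$. They form a localizing tensor ideal. The quotient $\mathcal A[\Lambda^{-1}]$ is a category of the same kind. In it each $\lambda\in\Lambda$ is an epimorphism, and a map of dualizable objects of $\mathcal A$ becomes zero if and only if some $\lambda$ kills it. If $\Lambda$ consists of all nonzero maps, the unit of the quotient is simple.

For example, let $\lambda:u\to\mathbf 1$ be non-nilpotent. Take for $\mathcal A$ the additive presheaves on the homotopy category of $\mathcal K$. Take for $\Lambda$ the maps $\lambda^{\otimes i}\otimes\mathrm{ev}_z$ with $z$ essential. We get a symmetric monoidal homological functor $h_\lambda$ on $\mathcal K$, with flat values. It makes $\lambda$ an epimorphism and kills exactly the objects of $\mathcal P$.

The next lemma is a form of the "nerves of steel" property, known in moderate growth by [Hy] and [NS]. We include a proof.

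**2.2.3. Lemma.** *Let $\mathcal K\to\mathcal K'$ be an extension. If $\lambda$ in $\mathcal K$ and $\mu$ in $\mathcal K'$ are not nilpotent, neither is $\lambda\otimes\mu$.*

*Proof.* Suppose otherwise. Passing to powers, we may assume that $\lambda\otimes\mu$ is negligible. Write $\lambda:u\to\mathbf 1$, let $b$ be its fibre, and let $e$ be a nonzero idempotent with $eu^{\otimes n}\in\mathcal P$.

The functor $h_\lambda$ makes $b\to u$ a monomorphism, so $eb^{\otimes n}\in\mathcal P$. The functor $h_\mu$ kills $\lambda$, so it makes $b$ an extension of $u$ by $\Sigma^{-1}\mathbf 1$. Hence $e(u\oplus\Sigma^{-1}\mathbf 1)^{\otimes n}\in\mathcal P$.

Repeat the argument with $(\lambda,0):u\oplus\Sigma^{-1}\mathbf 1\to\mathbf 1$. After $n$ steps we get $e\,((\Sigma^{-1}\mathbf 1)^{\oplus n})^{\otimes n}\in\mathcal P$. This is absurd, as this tensor power contains the regular representation. ∎

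Thus nilpotent morphisms form a prime ideal, and torsion morphisms are nilpotent. An extension reflects nilpotence and preserves torsion.

**2.2.4.** Let $\mathcal C$ be a stable $\mathcal K$-module. We write $g\equiv0$ if $g:x\to y$ factors through $\eta\otimes x$ with $\eta$ nilpotent.

Present the enriched mapping object $\hom(x,y)\in\operatorname{Ind}(\mathcal K)$ as a filtered colimit of objects $c_i\in\mathcal K$. Then $g\equiv0$ means that $g$ is represented by a nilpotent map $\mathbf 1\to c_i$. These morphisms form an ideal, preserved by $\mathcal K$-linear functors. Lemma 2.2.3 gives

$$\lambda\otimes g\equiv0\ \text{ and }\ \lambda\text{ not nilpotent}\quad\Longrightarrow\quad g\equiv 0. \tag{1}$$

If $g\equiv0$ is an endomorphism, then $g^n$ factors through $\eta^{\otimes n}\otimes x$. So $g^n$ is locally zero for large $n$.

### 2.3. Cramer's rule

For $a\in k\Sigma_{n+1}$, let $a_0\in k\Sigma_n$ be the part of $a$ supported on the permutations fixing $n+1$. If $a\ne0$, we can achieve $a_0\neq0$ by multiplying $a$ on the left by a permutation. The following argument is familiar from the theory of polynomial identities.

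**2.3.1. Lemma.** *Let $g:u\to v$ be a morphism in a $k$-linear symmetric monoidal conventional category. Put $\delta=a_0\circ g^{\otimes n}$.*

1. *If $a\circ(g^{\otimes n}\otimes v)=0$, then $\delta\otimes v=(v^{\otimes n}\otimes g)\circ h$ for some $h$.*
2. *If $a\circ g^{\otimes n+1}=0$, then $\delta\otimes g=(v^{\otimes n}\otimes g)\circ h\circ(u^{\otimes n}\otimes g)$ for some $h$.*

*Proof.* If a permutation $\sigma$ moves $n+1$, the last output of $\sigma\circ(g^{\otimes n}\otimes v)$ comes from a copy of $g$. Therefore
$$a\circ(g^{\otimes n}\otimes v)=\delta\otimes v-(v^{\otimes n}\otimes g)\circ h$$
for some $h$. This gives (1). Composing with $u^{\otimes n}\otimes g$ gives (2). ∎

## 3. Killing a torsion class

### 3.1. An abelian residue category

**3.1.1.** Fix a pointed base and finitely many of its objects. Their duality data and symmetries generate a $k$-linear monoidal subcategory of the homotopy category of $\mathcal K_{\mathcal P}$. Let $\mathcal D$ be its completion under finite sums and summands.

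The Hom-sets of $\mathcal D$ are finite. Indeed, they are spanned by permutation diagrams multiplied by monomials in the categorical dimensions of the generators. These dimensions are algebraic over $k$: take the trace of $\sigma^{-1}e$ on $x^{\otimes n}$, where $ex^{\otimes n}=0$ and $\sigma$ occurs in $e$.

So $\mathcal D$ is a Krull–Schmidt category. Let $\mathfrak m$ be the tensor ideal of those $f$ for which $y\otimes f$ lies in the radical for all $y\in\mathcal D$. Thus $f\notin\mathfrak m$ means that the identity of a nonzero object factors through some $y\otimes f$. Such morphisms are closed under tensor products.

Let $\mathcal T$ be obtained by 2.2.2 from the additive presheaves on $\mathcal D/\mathfrak m$, with $\Lambda$ the class of all nonzero maps. Its unit is simple, and nonzero objects of $\mathcal D$ remain nonzero in $\mathcal T$. In this section, *locally* means after tensoring with a nonzero object of $\mathcal D$.

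**3.1.2. Lemma.** *Every morphism of $\mathcal D/\mathfrak m$ is locally a direct sum of an isomorphism and a zero map. All objects of $\mathcal T$ are flat, and a tensor product of nonzero objects of $\mathcal T$ is nonzero.*

*Proof.* Let $g\neq0$ be a morphism of $\mathcal D/\mathfrak m$. Choose $0\ne a\in k\Sigma_{n+1}$ with $a\,g^{\otimes n+1}=0$ and $n$ minimal, and arrange that $a_0\ne0$. Then $\delta=a_0g^{\otimes n}\neq0$. So the identity of some $z\neq0$ factors through a morphism $y\otimes\delta$. By 2.3.1(2), $z\otimes g=(z\otimes g)h(z\otimes g)$ for some $h$. This is the first claim.

It follows that $\operatorname{coker}g$ is flat in $\mathcal T$. Every object is a filtered colimit of such cokernels, so is flat. Finally, a nonzero object $X$ admits a monomorphism $\mathbf 1\to c\otimes X$ with $c$ dualizable. By flatness, a tensor product of such maps is a monomorphism. ∎

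### 3.2. Finite symmetric algebras

**3.2.1. Proposition.** *Let $w:\mathbf 1\to\Sigma\beta$ be torsion, with $\beta\in\mathcal D$. If $\operatorname{Sym}^{m+1}(\beta^\vee)=0$ in $\mathcal T$ for some $m$, then $w$ is negligible.*

The proof occupies the rest of the section. We build a finite Koszul complex on $w$, one weight at a time.

**3.2.2. A connective model.** Let $\tilde{\mathcal D}$ be the additive category with homotopy category $\mathcal D$ obtained by pullback from $\mathcal K_{\mathcal P}$. Let $\mathcal S$ be the category of additive presheaves of spectra on $\tilde{\mathcal D}$, as in [Ps]. It has a t-structure in which the objects of $\mathcal D$ are projective. It also has a symmetric monoidal realization functor to $\operatorname{Ind}(\mathcal K_{\mathcal P})$.

Derived base change to $\mathcal D/\mathfrak m$, followed by homology, gives a homology theory $H_*$ on $\mathcal S$ with values in $\mathcal T$. By 3.1.2 it satisfies the Künneth formula.

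Suppose that $X\in\mathcal S$ is built from cells $y_i[i]$ with $y_i\in\mathcal D$, in degrees bounded below. Then:

> $(*)$ If $H_iX=0$ for $i<d$, then locally there is a map $y[d]\to X$, with $y\in\mathcal D$, which induces an isomorphism on $H_d$ and has $(d+1)$-connective cofibre.

To see this, consider the lowest cellular differential $y_{i+1}\to y_i$. Locally and modulo $\mathfrak m$, it is a sum of an isomorphism and zero. As $\mathfrak m$ lies in the radical, the isomorphism can be cancelled. After this $y_i=H_iX$. If $i<d$, it follows that $y_i=0$, and we continue.

**3.2.3. The construction.** Let $A=\operatorname{Sym}(\beta^\vee[-1])$ be the free commutative algebra in graded objects of $\mathcal S$, with generators of weight one. Subscripts on graded objects denote weights. Put
$$O=\mathbf 1\otimes_A\mathbf 1=\operatorname{Sym}(\beta^\vee),\qquad S=H_0O .$$
Thus $S$ is the symmetric algebra of $\beta^\vee$ in $\mathcal T$, and $S_{m+1}=0$.

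The Hopf algebra $H_*O$ is commutative and cocommutative, and $S$ is a retract of it. So $H_*O=S\otimes S'$ as Hopf algebras, where $S'$ equals $\mathbf 1$ in homological degree zero.

For $j=0,\dots,m+1$ we construct a graded $A$-module $Z$ with the following properties.

- $Z$ has one cell $A\otimes y_i$ in each weight $i\le j$, with $y_i\in\mathcal D$ and $y_0\neq0$.
- The objects $Z_0,\dots,Z_j$ are connective.
- The projection $Z\to Z_0=y_0$ identifies $H_*(\mathbf 1\otimes_AZ)$ with the subcomodule $S_{\le j}\otimes y_0$ of $H_*O\otimes y_0$.

For $j=0$ take $Z=A$. Suppose that $Z$ is given for $j-1$, and put $Y=S_{<j}\otimes y_0$. Let $Q$ be the cofibre of $Z\to y_0$. Then $Q_j=\Sigma Z_j$ and $H_*(\mathbf 1\otimes_AQ)=(H_*O\otimes y_0)/Y$.

The cobar spectral sequence of $Q$ is finite in each weight. Since $H_*O\otimes y_0$ is cofree, in positive weights it reads
$$E_2^{s,t}=\operatorname{Cotor}^{s+1,t}_{H_*O}(\mathbf 1,Y)\ \Longrightarrow\ H_{t-s}Q .$$
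Moreover,
$$\operatorname{Cotor}_{H_*O}(\mathbf 1,Y)=\operatorname{Cotor}_{S}(\mathbf 1,Y)\otimes\operatorname{Cotor}_{S'}(\mathbf 1,\mathbf 1).$$
In weights $\le j$, the first factor consists of $y_0$ in $\operatorname{Cotor}^0$, of weight $0$, and of $S_j\otimes y_0$ in $\operatorname{Cotor}^1$, of weight $j$. The second factor vanishes in bidegrees $(s,t)$ with $t<s$.

Hence, in weight $j$, the $E_2$-page vanishes in negative total degrees. In total degree zero it is $E_2^{0,0}=S_j\otimes y_0$. Therefore $H_iQ_j=0$ for $i<0$, and the edge map
$$H_0Q_j\longrightarrow H_0(\mathbf 1\otimes_AQ)_j=S_j\otimes y_0$$
is an isomorphism.

Apply $(*)$ to $Z_j$, after tensoring $Z$ with a nonzero object of $\mathcal D$. We get a map $y_j[-1]\to Z_j$ with connective cofibre. Attach a cell along it. The induced map $y_j\to S_j\otimes y_0$ is the edge map above. This completes the step.

At the last step $y_{m+1}=0$. So we end with a module $Z$ having cells in weights $\le m$ and connective in weights $\le m+1$.

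The multiplication $\beta^\vee[-1]\otimes Z\to Z$ is then null as a map of $A$-modules. Indeed, the cells of its source have degree $-1$ and weight at most $m+1$.

**3.2.4. Realization.** The morphism $w$ defines an algebra map from the realization of $A$ to $\mathbf 1$. We get a symmetric monoidal functor from graded $A$-modules to $\operatorname{Ind}(\mathcal K_{\mathcal P})$. It carries $Z$ to an object $z\in\mathcal K_{\mathcal P}$ with $w\otimes z=0$. It remains to prove that $z\neq0$.

Let $c$ be the cofibre of $\beta^\vee[-1]\otimes A\to A$. Let $J$ be the free associative $A$-algebra on the pointed module $c$. Then
$$J_i=(E_i\otimes\beta^{\vee\otimes i})_{h\Sigma_i},$$
where the finite spectrum $E_i$ has one cell of degree $l-i$ for each injective word of length $l$ in $i$ letters. Its cellular differential deletes letters. By Farmer's theorem on injective words [Fa], the homology of $E_i$ is concentrated in degree zero.

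So $J$ is connective. Hence $A\otimes y_0\to J\otimes y_0$ extends over $Z$.

The realization of $J$ is the colimit of objects $J^{(n)}\in\mathcal K_{\mathcal P}$, with $J^{(0)}=\mathbf 1$ and $J^{(n)}/J^{(n-1)}=\beta^{\vee\otimes n}$. The map $c^{\otimes n}\to\beta^{\vee\otimes n}$ factors through $J^{(n)}$.

Choose a non-nilpotent $\lambda$ killing $w$. The functor $h_\lambda$ makes $c\to\beta^\vee$ an epimorphism. So it makes each $J^{(n-1)}\to J^{(n)}$ a monomorphism. Thus $y_0\to J^{(n)}\otimes y_0$ is nonzero for all $n$, and the map from $y_0$ to the colimit is nonzero. This map factors through $z$, so $z\ne0$. This proves 3.2.1. ∎

## 4. An auxiliary extension

### 4.1. Frobenius kernels

**4.1.1.** We use graded representations of $\mathbb G_a=\operatorname{Spec}k[s]$. Let $V_r$ be the span of $1$ and $s^{p^r}$. It fits into a triangle
$$\Sigma^{-1}L_r\xrightarrow{\ \theta_r\ }\mathbf 1\xrightarrow{\ \iota_r\ }V_r\xrightarrow{\ \pi_r\ }L_r ,$$
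where $L_r$ is a weight shift of $\mathbf 1$. The isomorphism $V_r\simeq L_r\otimes V_r^\vee$ identifies $\pi_r$ with $L_r\otimes\iota_r^\vee$.

The $N$-th Frobenius kernel has group algebra $k[\partial_0,\dots,\partial_{N-1}]/(\partial_i^p)$, with $\partial_i$ of weight $p^i$. Let $\mathcal F_N$ be the idempotent completion of its stable category of finite-dimensional graded modules. It is generated by the weight shifts $\mathbf 1(j)$. Let $\kappa$ be the quotient of the group algebra by $\partial_{N-1}$.

Call a module *essential* if it is not free over $k[\partial_{N-1}]/\partial_{N-1}^p$. By the theory of $\pi$-points [FP], essential modules are closed under tensor products, and $\kappa\otimes Y=0$ in $\mathcal F_N$ if $Y$ is not essential.

The group $\operatorname{Hom}(\kappa,\Sigma^mY)$ is the weight zero part of the Tate cohomology of $\partial_{N-1}$ on $Y$. Hence, if the weights of $Y$ lie in $[-a,a]$,
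$$\operatorname{Hom}(\kappa,\Sigma^mY)=0\quad\text{for }|m|>2a/p^N+3. \tag{2}$$

**4.1.2.** Let $(\mathcal K,\mathcal P)$ be a pointed base. Then $\mathcal K_N=\mathcal K\otimes_k\mathcal F_N$ is a base, by 2.1.2. For a presentable $\mathcal K$-module $\mathcal C$, put $\mathcal C_N=\mathcal C\otimes_k\operatorname{Ind}\mathcal F_N$.

The functors $\operatorname{Hom}(\kappa(j),-)$ induce $\mathcal K$-linear functors
$$\mathrm{ev}_j:\mathcal C_N\to\mathcal C .$$
They preserve compact objects: by (2), $\operatorname{Hom}(\kappa(j),-)$ does so, and hence has a colimit preserving right adjoint.

They are jointly conservative on objects of the form $\kappa\otimes y$. Indeed, if all of them vanish on such an object, then $\kappa^\vee\otimes\kappa\otimes y=0$. Up to suspension, $\mathrm{ev}_j$ depends only on $j$ modulo $p^N$.

The objects $z\otimes Y$, with $z\in\mathcal K$ and $Y$ both essential, are nonzero and form a multiplicative class. Choose a minimal prime of $\mathcal K_N$ disjoint from this class. This makes $\mathcal K\to\mathcal K_N$ an extension of pointed bases.

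This extension reflects negligible morphisms. Let $f\otimes z'=0$ with $z'\in\mathcal K_N$ essential. Then $f\otimes\mathrm{ev}_j(\kappa\otimes z')=0$ for all $j$. One of the objects $\mathrm{ev}_j(\kappa\otimes z')$ is essential. Otherwise a single essential $z\in\mathcal K$ would kill all of them, and so would kill $\kappa\otimes z'$.

**4.1.3. Lemma.** *Let $r\le N-2$. The following hold in $\mathcal K_N$.*

1. *For $m=p^{N-r}-1$ there is an element $a\in k\Sigma_m$ of augmentation $1$ which is negligible on $V_r^{\otimes m}$, and which acts on $V_{r'}^{\otimes m}$, for $r'<r$, as a projector onto an essential summand. In particular, $\iota_r$ and $\pi_r$ are nilpotent.*
2. *Locally, $\theta_r$ lies in the tensor ideal generated by $\iota_r\otimes\theta_{r+1}$.*
3. *Locally, $\iota_{r+1}$ factors through $\iota_r^{\otimes2}$.*

*Proof.* We use standard facts on $SL_2$, see [Ja].

(1) The Steinberg module $\operatorname{Sym}^mV_0$ is the summand of $V_0^{\otimes m}$ containing the highest weight vector. By Schur–Weyl duality, a projector onto it is given by some $a\in k\Sigma_m$. Its Frobenius twist $\operatorname{Sym}^mV_r$ is free over $\partial_{N-1}$. For $r'<r$, the operator $\partial_{N-1}$ acts on $\operatorname{Sym}^mV_{r'}$ by zero. Finally, $\iota_r^{\otimes m}=a\,\iota_r^{\otimes m}$.

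The other two claims follow by Frobenius twist from identities for $r=0$. Put $\mathrm{St}=\operatorname{Sym}^{p-1}V_0$. Its $r$-th twist is essential.

(2) View $\mathrm{St}$ as the polynomials of degree $<p$. Let $Df$ be the coefficient of $s^{p-1}$ in $f$, and put $tf=sf-s^pDf$. Conjugation by translation by $g\in\mathbb G_a$ changes $t$ by $g-g^pD$. So $\theta_0\otimes\mathrm{St}=\theta_1\otimes D$. The map $D$ factors through $\iota_0^{\otimes p-1}$.

(3) The module $\mathrm{St}\otimes V_1$ is tilting. The kernel of $\mathrm{St}\otimes V_0^{\otimes p}\to\mathrm{St}\otimes\operatorname{Sym}^pV_0$ has a good filtration. So the inclusion $V_1\subset\operatorname{Sym}^pV_0$ lifts to $V_0^{\otimes p}$ after tensoring with $\mathrm{St}$. Thus $\mathrm{St}\otimes\pi_1$ factors through $\mathrm{St}\otimes\pi_0^{\otimes p}$. Now dualize. ∎

### 4.2. Two lemmas

**4.2.1. Lemma.** *Let $b\in\mathcal K$, and suppose that a nonzero $e\in k\Sigma_n$ kills $b^{\vee\otimes n}$. Form $\mathcal T$ as in 3.1.1 from a finite family in $\mathcal K_N$ containing $b$ and $V_0,\dots,V_{N-2}$. Then $\operatorname{Sym}(b^\vee\otimes V_r^\vee)$ is zero in large degrees in $\mathcal T$ for all but at most $n-1$ values of $r\le N-2$.*

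*Proof.* Suppose that there are $n$ exceptional values, and let $B$ be the tensor product of the corresponding algebras. Let $\mathfrak b\subset B$ be the product of their augmentation ideals. It is finitely generated, and by 3.1.2 it is not nilpotent.

Choose an ideal $\mathfrak p$ maximal among those containing no power of $\mathfrak b$. It is prime. Apply 2.2.2 to $B/\mathfrak p$-modules, with $\Lambda$ the class of all nonzero maps. We obtain a category $\mathcal T'$ with simple unit, in which nonzero objects of $\mathcal D$ remain nonzero. For each exceptional $r$, the tautological map $b^\vee\to V_r$ is nonzero in $\mathcal T'$.

Each $V_r$ is simple in $\mathcal T'$. To see this, let $g:u\to V_r$ be nonzero, with $u$ dualizable. Put $\delta=(1-\sigma)g^{\otimes2}$, where $\sigma$ is the transposition.

If $\delta=0$, then all permutations fix $g^{\otimes m}$. With $a$ as in 4.1.3(1) we get $g^{\otimes m}=a\,g^{\otimes m}=0$. This is impossible, as the unit is simple.

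So $\delta\ne0$. The antisymmetrizer of degree three kills $V_r^{\otimes3}$. By 2.3.1(1), $\delta\otimes\operatorname{coker}g=0$. Hence $g$ is an epimorphism.

By 4.1.3(1), the $V_r$ are pairwise non-isomorphic. So $b^\vee$ maps onto the direct sum of the $n$ exceptional $V_r$. Thus $e$ kills the $n$-th power of this sum. But this power contains $k\Sigma_n\otimes\bigotimes_rV_r$, a contradiction. ∎

**4.2.2. Lemma.** *Let $\eta$ be a nilpotent morphism of $\mathcal K$, and fix $r$. For all large $N$, the morphism $\eta\otimes\theta_r$ is torsion in $\mathcal K_N$.*

*Proof.* Write $\eta:X\to\mathbf 1$. Tensoring it with the evaluation map of an essential object, we may assume that $\eta^{\otimes n}=0$.

Let $\mu:\mathbf 1\to c$ be the cofibre of $\eta\otimes\theta_r$. Then $\mu\otimes\eta\otimes\theta_r=0$, so it suffices to show that $\mu$ is not nilpotent.

Let $w_j:F_j\to\mathbf 1$ be the fibre of $\mu^{\otimes j}$. If $\mu^{\otimes j}$ were negligible, $w_j$ would be locally a split epimorphism. So it is enough to prove that $\kappa\otimes w_j^{\otimes m}=0$ for each $j$ and large $m$.

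We do this universally. The free presentably symmetric monoidal $k$-linear category on an object $X$ is the category of symmetric sequences of complexes. In it, put
$$B=\operatorname{Sym}(X)\otimes_{\operatorname{Sym}(X^{\otimes n})}\mathbf 1 .$$
A null-homotopy of $\eta^{\otimes n}$ gives a symmetric monoidal functor from $B$-modules to $\operatorname{Ind}\mathcal K$ carrying $X\otimes B\to B$ to $\eta$. So we may work in $\operatorname{Mod}_B\otimes\operatorname{Ind}\mathcal F_N$.

The arity $i$ part $B(i)$ is a Koszul complex. Its basis in degree $l$ consists of the sets of $l$ disjoint ordered $n$-tuples in $\{1,\dots,i\}$. It is thus the augmented chain complex of a clique complex, shifted by one.

Any $l$ vertices of this clique complex have a common neighbour, provided that $(l+1)n\le i$. A clique complex in which any $2d+2$ vertices have a common neighbour is $d$-connected, see [Ka]. So $B(i)$ has no homology below degree $i/2n-C$, for a constant $C$.

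The object $F_j^{\otimes m}$ is a finite iterated extension of objects $B\otimes X^{\otimes i}\otimes L_r^{\otimes i}[-m]$. The group of maps from $\kappa$ tensored with such an object to $\kappa\otimes B$ is
$$\pi_{-m}\big(B(i)\otimes_k\operatorname{Hom}(\kappa,L_r^{\otimes-i}\otimes\kappa)\big).$$
By (2), the second factor has no homology below degree $-2ip^{r-N}-C_N$, for a constant $C_N$. If $p^{N-r}\ge4n$, the tensor product is bounded below uniformly in $i$. So all these groups vanish for large $m$. ∎

### 4.3. The nilpotence theorem

**4.3.1. Theorem.** *Let $\eta:\mathbf 1\to c$ be nilpotent and let $\xi:\mathbf 1\to\Sigma b$ be torsion in $\mathcal K$. Then there are $N$ and $r\le N-2$ such that, in $\mathcal K_N$,*

- *$\iota_r\otimes\xi$ is negligible;*
- *$\eta$ factors locally through $\iota_r^{\otimes2}$.*

*Proof.* Choose $n$ as in 4.2.1 for the object $b\oplus c$. Choose $N\ge n+3$ such that $\eta\otimes\theta_r$ is torsion for all $r\le n+1$. Form $\mathcal T$ from $b$, $c$, the $V_r$ and the $L_r$.

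By 4.2.1 there are $r<r'\le n$ for which the symmetric algebras of $(b\oplus c)^\vee\otimes V_r^\vee$ and of $(b\oplus c)^\vee\otimes V_{r'}^\vee$ are zero in large degrees. This property passes to summands and to weight shifts. So 3.2.1 shows that the torsion morphisms
$$\iota_r\otimes\xi\qquad\text{and}\qquad\iota_{r'}\otimes\eta\otimes\theta_{r'+1}$$
are negligible.

By 4.1.3(2), $\eta\otimes\theta_{r'}$ is negligible. Hence $\eta$ factors locally through the cofibre $\iota_{r'}$ of $\theta_{r'}$. By 4.1.3(3), it factors locally through $\iota_r^{\otimes2}$. ∎

**4.3.2. Proof of Theorem 1.1.4.** By 4.3.1, $\eta\otimes\xi$ is negligible in $\mathcal K_N$. By 4.1.2, it is negligible in $\mathcal K$. The last assertion holds because torsion morphisms are nilpotent. ∎

The next corollary says that a family of endomorphisms of rank one comes from a single endomorphism.

**4.3.3. Corollary.** *Let $\mathcal C$ be a presentable $\mathcal K$-module and let $\delta:w\to\mathbf 1$ be non-nilpotent. Suppose that $e:w\otimes y\to y$ satisfies $\delta\otimes e\equiv e\otimes\delta$, as maps $w\otimes w\otimes y\to y$. Then there are $N$, an essential $z\in\mathcal K_N$, and an endomorphism $\varepsilon$ of $z\otimes y$ in $\mathcal C_N$ with*
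$$\delta\otimes\varepsilon\equiv z\otimes e .$$

*Proof.* Form the triangle $b\xrightarrow{i}w\xrightarrow{\delta}\mathbf 1\xrightarrow{\xi}\Sigma b$. The morphism $\xi$ is killed by $\delta$, so it is torsion.

We have $\delta\otimes(e\circ(i\otimes y))\equiv e\otimes(\delta i)=0$. By (1), $e\circ(i\otimes y)$ factors through a nilpotent $\eta$.

Apply 4.3.1 to $\eta$ and $\xi$, and write $\iota:\mathbf 1\to V$ for $\iota_r$. For a suitable essential $z$ we have $z\otimes\iota\otimes\xi=0$ and
$$z\otimes(e\circ(i\otimes y))=\gamma\circ(z\otimes\iota\otimes b\otimes y),\qquad\gamma\equiv0 .$$
Here $\gamma\equiv0$ because it contains the second factor $\iota$.

Let $w_1$ be the pushout of $w\leftarrow b\to V\otimes b$. Then $z\otimes e$ and $\gamma$ glue to a map $e_1:z\otimes w_1\otimes y\to z\otimes y$.

The triangle $V\otimes b\to w_1\to\mathbf 1$ has class $\iota\otimes\xi$. So it has a section $\sigma:z\to z\otimes w_1$ after tensoring with $z$. Put $\varepsilon=e_1\circ(\sigma\otimes y)$.

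The difference between $\sigma\circ(z\otimes\delta)$ and the natural map $z\otimes w\to z\otimes w_1$ factors through $z\otimes V\otimes b$. There $e_1$ restricts to $\gamma\equiv0$. This gives the required congruence. ∎

## 5. Invertible modules

### 5.1. Compact morphisms

Let $\mathcal K$ be a base and $\mathcal M=\operatorname{Ind}\mathcal K$. Let $\mathcal C$ be an invertible $\mathcal M$-module, with inverse $\mathcal C'$ and pairing $\langle-,-\rangle:\mathcal C'\otimes_{\mathcal M}\mathcal C\simeq\mathcal M$.

**5.1.1.** As $\mathcal M$ is rigid, $\mathcal C$ is a dualizable stable category. So the colimit functor $\operatorname{Ind}\mathcal C\to\mathcal C$ has a left adjoint $\hat\jmath$, which maps to the Yoneda embedding $j$. The cofibre $q$ of $\hat\jmath\to j$ is exact and $\mathcal K$-linear. A morphism $f$ is *compact* if $q(f)=0$.

We use the following facts. For the first three see [L.SAG, D.7], [Ef] and [Ra].

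- **(C1)** An object $x$ is compact if and only if $q(x)=0$. A compact morphism to a filtered colimit factors through one of its terms.
- **(C2)** Every object $x$ is a filtered colimit of objects $x_i$ with $x_i\to x$ compact. Every compact morphism is a composition of two compact morphisms.
- **(C3)** Compact morphisms are preserved by base change. If $f'$ and $f$ are compact, then $\langle f',f\rangle$ factors through an object of $\mathcal K$.
- **(C4)** There is an invertible $\omega\in\mathcal K$ and a natural $\mathcal M$-linear equivalence
$$\langle x',x_1\rangle\otimes x_2\simeq\omega\otimes\langle x',x_2\rangle\otimes x_1 .$$

For (C4), the two pairings define two equivalences $\mathcal C'\otimes_{\mathcal M}\mathcal C\otimes_{\mathcal M}\mathcal C\to\mathcal C$. They differ by a linear autoequivalence of $\mathcal C$, and every such autoequivalence is tensoring with an invertible object.

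**5.1.2.** Say that $\mathcal C$ is *visible* at a prime $\mathcal P$ if some map $u\to\langle x',x\rangle$, with $u\in\mathcal K$, is not nilpotent at $\mathcal P$. This property is preserved when $\mathcal K$ is localized at a thick ideal contained in $\mathcal P$.

Condition (2) of Theorem 1.1.1 implies that $\mathcal C$ is visible at every prime. Indeed, the functor $y\mapsto\hom(jx,\hat\jmath y)$ is $\mathcal M$-linear and preserves colimits. So it has the form $\langle x',-\rangle$. A compact morphism $f:x\to y$ lifts to a map $\mathbf 1\to\langle x',y\rangle$. If the lift is nilpotent at $\mathcal P$, so is $f$.

### 5.2. A compact object

In this subsection $(\mathcal K,\mathcal P)$ is pointed and $\mathcal C$ is visible at $\mathcal P$.

**5.2.1. Lemma.** *There are compact morphisms $f:x\to y$ and $h:w\otimes y\to x$ in $\mathcal C$, and a non-nilpotent $\delta:w\to\mathbf 1$ in $\mathcal K$, such that*
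$$f\circ h\circ(w\otimes f)\equiv\delta\otimes f .$$
*Moreover, a non-nilpotent morphism of $\mathcal K$ factors through $\langle f',f\rangle$, for some $f'$.*

*Proof.* Call a morphism of $\mathcal M$ *special* if it has the form $\langle f',f\rangle$ with $f'$ and $f$ compact. By visibility and (C2), some special morphism is $\not\equiv0$.

Write it as a composition of three special morphisms, and let $F_0$ be the middle one. By (C3) and 2.1.2, there is $0\neq a\in k\Sigma_{n_0}$ with $aF_0^{\otimes n_0}=0$, for some $n_0$.

Subdividing the two outer factors, we get arbitrarily long sequences $F_0,F_1,\dots$ with $F_{i+1}=\psi_iF_i\varphi_i$. Here all the morphisms are special, and all $F_i\not\equiv0$. The finite sets
$$\{a\in k\Sigma_n:\ n\le n_0,\ aF_i^{\otimes n}\equiv0\}$$
increase with $i$. So two consecutive ones are equal, say for $i$ and $i+1$.

Write $F=F_i=\langle f',f\rangle:X_0\to X_1$, with $f:x\to y$ and $f':x'\to y'$. By (C3), $\varphi_i$ factors through a map $u\to X_0$, and $\psi_i$ through a map $X_1\to v$, with $u,v\in\mathcal K$. Let $g:u\to v$ be the composition through $F$. Then $g$ is not nilpotent, and it has the same set of identities as $F$.

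Choose a nonzero identity $a$ of minimal degree $n+1$, with $a_0\neq0$. Then $\delta_1=a_0g^{\otimes n}$ is not nilpotent. Apply 2.3.1(2) to $F$ modulo $\equiv$, and compose with $u^{\otimes n}\to X_0^{\otimes n}$ and $X_1^{\otimes n}\to v^{\otimes n}$. We get
$$\delta_1\otimes F\equiv(v^{\otimes n}\otimes F)\circ R\circ(u^{\otimes n}\otimes F)$$
for some $R$.

Tensor this relation with $x\in\mathcal C$. By (C4), $F\otimes x$ identifies with $\omega\otimes G\otimes f$, where $G=\langle f',x\rangle$. So we get a relation of the same shape for $G\otimes f$.

Now $F=\langle y',f\rangle\circ G$, so $g$ factors through $G$. Composing the factor $G$ on both sides with the corresponding maps, we obtain the required relation. Its $\delta$ is the adjoint of $\delta_1\otimes g$, which is not nilpotent by 2.2.3.

Finally, replace $\delta$ by $\delta\otimes\delta$, and $h$ by $h\circ(w\otimes fh)$. This makes $h$ compact. ∎

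**5.2.2. Proposition.** *The category $\mathcal C$ has a nonzero compact object.*

*Proof.* Take $f$, $h$ and $\delta$ as in 5.2.1.

*Step 1. We divide the error term.* The morphism
$$E=fh(w\otimes f)-\delta\otimes f$$
factors through a nilpotent $\eta$. Apply 4.3.1 to $\eta$ and pass to $\mathcal C_N$. Write $\mathbf 1\xrightarrow{\iota}V\xrightarrow{\pi}L$ for the triangle obtained. The object $V$ is essential, and $\iota$ and $\pi$ are nilpotent.

After tensoring $x$ and $y$ with an essential object, $E$ factors through $\iota^{\otimes2}$. Since $\pi$ is dual to $\iota$, we can write
$$E=\gamma\circ(\iota\otimes w\otimes x),\qquad L\otimes E=(\pi\otimes y)\circ\gamma',\qquad \gamma\equiv0,\quad\gamma'\equiv0 .$$

*Step 2. We construct a family of rank one.* Let $Y$ be the pushout of
$$y\xleftarrow{\ f\ }x\xrightarrow{\ \iota\otimes x\ }V\otimes x ,$$
with structure maps $\nu:y\to Y$ and $\alpha:V\otimes x\to Y$. There are natural maps $\beta:Y\to V\otimes y$ and $\rho:Y\to L\otimes x$. They satisfy
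$$\beta\alpha=V\otimes f,\qquad\alpha(\iota\otimes x)=\nu f,\qquad(\pi\otimes y)\beta=(L\otimes f)\rho .$$
Define a compact morphism
$$e=\alpha\circ(V\otimes h)\circ(w\otimes\beta):\ w\otimes Y\to Y .$$
We claim that
$$e\circ(w\otimes\alpha)\equiv\delta\otimes\alpha,\qquad\beta\circ e\equiv\delta\otimes\beta. \tag{3}$$

For the first congruence, put $g_1=h(w\otimes f)-\delta\otimes x$, so that $fg_1=E$. The difference of the two sides is $\alpha(V\otimes g_1)$. The morphism $\alpha(V\otimes g_1)-\nu\gamma$ vanishes after composition with $\iota\otimes w\otimes x$. So it factors through $\pi\otimes w\otimes x$. Hence $\alpha(V\otimes g_1)\equiv0$.

For the second, put $g_2=fh-\delta\otimes y$, so that $g_2(w\otimes f)=E$. The difference of the two sides is $(V\otimes g_2)(w\otimes\beta)$. The morphism
$$(V\otimes g_2)(w\otimes\beta)-\gamma'(w\otimes\rho)$$
is killed by $\pi\otimes y$. So it factors through $\iota\otimes y$. This proves (3).

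Compute $e\circ(w\otimes e)$ by each of the two congruences (3). The first gives $\delta\otimes e$, and the second gives $e\otimes\delta$. Thus $\delta\otimes e\equiv e\otimes\delta$.

*Step 3. We take the cone.* Apply 4.3.3, over the base $\mathcal K_N$. In some $(\mathcal C_N)_{N'}$ we get an endomorphism $\varepsilon$ of $z\otimes Y$, with $z$ essential and $\delta\otimes\varepsilon\equiv z\otimes e$.

As $q(e)=0$, implication (1) gives $q(\varepsilon)\equiv0$. After enlarging $z$, the endomorphism $q(\varepsilon)$ is nilpotent, by 2.2.4. So $q(1-\varepsilon)$ is invertible, and the cone $T$ of $1-\varepsilon$ is compact.

By (3) and (1),
$$(1-\varepsilon)\circ(z\otimes\alpha)\equiv0 .$$
Let $\kappa$ and $\kappa'$ be the modules of 4.1.1 for the two extensions. Suppose that $\kappa\otimes\kappa'\otimes T=0$. Then $1-\varepsilon$ is locally invertible, so $\alpha\equiv0$. Hence $V\otimes f=\beta\alpha\equiv0$, and so $f\equiv0$. This contradicts the last assertion of 5.2.1, because extensions reflect nilpotence.

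Thus $\kappa\otimes\kappa'\otimes T$ is a nonzero compact object. By 4.1.2, a suitable composition $\mathrm{ev}_j\circ\mathrm{ev}_{j'}$ carries it to a nonzero compact object of $\mathcal C$. ∎

### 5.3. From points to generators

The next lemma is a version of the Thomason–Neeman lifting theorem.

**5.3.1. Lemma.** *Let $\ell:\mathcal C\to\bar{\mathcal C}$ be a localization whose kernel is generated by compact objects of $\mathcal C$. If $X\in\bar{\mathcal C}$ is compact, then $X\oplus\Sigma X$ is the image of a compact object of $\mathcal C$.*

*Proof.* View $\bar{\mathcal C}$ as a subcategory of $\mathcal C$, and let $\Gamma$ be the fibre of $\mathrm{id}\to\ell$. By (C2) there are compact morphisms $x_1\to x_2\to X$ such that $\ell x_1\to X$ has a section $s$.

The composition $x_2\to X\xrightarrow{s}\ell x_1\to\Sigma\Gamma x_1$ is compact. So it factors through a compact object $t$ of the kernel. Let $i:x_3\to x_2$ be the fibre of $x_2\to t$.

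The map $x_3\to X\xrightarrow{s}\ell x_1$ lifts to $x_1$. Let $e$ be the compact morphism $x_3\to x_1\to x_2$. Then $q(i-e)=q(i)$ is an equivalence, so the cone of $i-e$ is compact.

Finally, $\ell(i)$ is an equivalence, and $\ell(e)\ell(i)^{-1}$ is an idempotent with image $X$. So $\ell$ carries this cone to $X\oplus\Sigma X$. ∎

**5.3.2. Proof of Theorem 1.1.1.** For a compact $x\in\mathcal C$, the functor $\hom(x,-)$ is linear and preserves colimits. So it is $\langle x',-\rangle$, and $x'$ is compact by the dual adjunction. Thus $\operatorname{End}(x)=\langle x',x\rangle$ lies in $\mathcal K$. By (C4),
$$\operatorname{End}(x)\otimes y\simeq\omega\otimes\langle x',y\rangle\otimes x\qquad\text{for all }y\in\mathcal C. \tag{4}$$

Assume (2). Let $\mathcal J\subset\mathcal K$ be the thick ideal generated by all these objects $\operatorname{End}(x)$. Suppose that $\mathcal J\ne\mathcal K$. Let $\bar{\mathcal K}$ be the idempotent completion of $\mathcal K/\mathcal J$, and let $\ell:\mathcal C\to\bar{\mathcal C}$ be the base change.

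The kernel of $\ell$ contains every compact $x$, since $x$ is a retract of $\operatorname{End}(x)\otimes x$. By (4), the kernel is generated by compact objects.

Choose a minimal prime of $\bar{\mathcal K}$. By 5.1.2, $\bar{\mathcal C}$ is visible there. By 5.2.2 it has a nonzero compact object. By 5.3.1, some compact object of $\mathcal C$ is not killed by $\ell$. This is a contradiction.

So $\mathcal J=\mathcal K$. Taking a finite direct sum, we find a single compact $x$ such that $A=\operatorname{End}(x)$ generates $\mathcal K$ as a thick ideal. By (4), $x$ generates $\mathcal C$ as an $\mathcal M$-module. By [L.HA, 4.8.5.8], the restricted Yoneda functor
$$\hom(x,-):\mathcal C\to P_{\mathcal M}(A)$$
is an equivalence. This proves (1).

Conversely, assume (1), and let $x$ be the representable presheaf. Its identity is a compact morphism. If it were nilpotent at $\mathcal P$, then $x$ would vanish after base change to $\mathcal K_{\mathcal P}$. So would $\mathcal C$, which contradicts invertibility. ∎

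Note that the proof of (1) used only that $\mathcal C$ is visible at every prime.

### 5.4. The corollaries

**5.4.1. Proof of Corollary 1.1.2.** By descent [Ma], the cocycle defines an invertible module $\mathcal C$. It comes with a generator $Q$ trivializing $\operatorname{Mod}_B(\mathcal C)$, whose two base changes to $B\otimes B$ are equivalent. Let $Q'\in\operatorname{Mod}_B(\mathcal C')$ be the inverse generator.

The object $\langle Q',Q\rangle$ is the pairing, over $B\otimes B$, of the first base change of $Q'$ with the second base change of $Q$. Hence $\langle Q',Q\rangle\simeq B\otimes B$.

If the unit of $B\otimes B$ were nilpotent at $\mathcal P$, this algebra would vanish over $\mathcal K_{\mathcal P}$. That is impossible for a descendable algebra. So $\mathcal C$ is visible at every prime. ∎

**5.4.2. Proof of Corollary 1.1.3.** Suppose that $\mathcal C$ is not visible at a tame prime $\mathcal P$. Let $H$ and $n$ be as in the definition of tameness. Extend $H$ to a homological functor on $\mathcal M$ preserving filtered colimits, with values in ind-objects.

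Every map $u\to\langle x',x\rangle$ with $u\in\mathcal K$ factors through a morphism $u\to u_1$ of $\mathcal K$ which is nilpotent at $\mathcal P$. Repeating this $n$ times, we see that $H$ kills the map. Hence $H\langle x',x\rangle=0$ for all $x'$ and $x$.

These objects generate $\mathcal M$ under colimits. So $H=0$, a contradiction. ∎
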